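\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\side}{side}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Variation and differentiability of computable Lipschitz maps]{Variation and differentiability of computable Lipschitz maps beyond the real line}
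\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Vitali variation functions of computable Lipschitz functions of $n$ variables. We also show that every lower semicomputable measure without point masses is the variation of a computable signed measure, which answers a question of Freer, Kjos-Hanssen, Nies and Stephan. We extend their characterization of computable randomness to Lipschitz functions with values in any nonzero reflexive computable Banach space, and to the metric derivative of maps into computable metric spaces. The extension to all spaces with the Radon--Nikod\'ym property is false. Among Banach lattices, considered up to isomorphism, reflexivity is the exact condition.
\end{abstract}

\maketitle

\section{Introduction}

A Lipschitz function on an interval has a finite variation, and it has a derivative almost everywhere. Much of the use of these two facts comes from their extensions. Variation makes sense for functions of several variables and for signed measures on any space. The derivative survives when the values lie in a reflexive Banach space, and its norm survives when they lie in an arbitrary metric space.

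Freer, Kjos-Hanssen, Nies and Stephan \cite{FKNS} determined the algorithmic content of both facts for computable Lipschitz functions from $[0,1]$ to $\RR$. They identified the possible variation functions, and they identified the reals at which all such functions are differentiable. We extend both theorems to the wider settings, and in each case we exhibit a point at which the extension stops. The subsections below state the results; definitions not given there are in Section~\ref{s:prelim}.

\subsection{The variation of a computable function of several variables}

For a box $R=\prod_i[a_i,b_i]\sub[0,1]^n$ and $g\colon[0,1]^n\to\RR$, let $\Delta_Rg$ be the alternating sum of the values of $g$ at the corners of $R$, with a plus sign at $(b_1,\dots,b_n)$. The \emph{Vitali variation} $V(g,R)$ is the supremum of $\sum_{P}|\Delta_Pg|$ over the partitions of $R$ into the cells $P$ of a finite grid. Put $V_g(x)=V(g,[0,x])$, where $[0,x]=\prod_i[0,x_i]$.

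Call $f\colon[0,1]^n\to\RR$ \emph{interval-r.e.}\ if $f$ vanishes at the points with a zero coordinate, $\Delta_Rf\ge0$ for every box $R$, and $\Delta_Rf$ is left-r.e.\ uniformly in a rational box $R$. For $n=1$ these are the notions of \cite{FKNS}.

\begin{theorem}\label{thm:vitali}
A function $f\colon[0,1]^n\to\RR$ equals $V_g$ for a computable $g$ if and only if $f$ is continuous and interval-r.e. If such an $f$ has Lipschitz bound $c$, then $g$ can be chosen with Lipschitz bound $c$.
\end{theorem}

The case $n=1$ is the first main result of Freer et al.\ \cite[Thm.\ 3.4]{FKNS}, together with the extension they obtained with Rute \cite[Thm.\ 3.5]{FKNS}. They asked in \cite[Subsection 1.1]{FKNS} whether the analogue for measures holds on $[0,1]^n$. It holds on every computable metric space.

\begin{theorem}\label{thm:measure}
Let $\mu$ be a finite Borel measure without point masses on a computable metric space. Then $\mu=|\nu|$ for a computable signed measure $\nu$ if and only if $\mu$ is lower semicomputable.
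\end{theorem}

As reported in \cite{FKNS}, Rute had noted the case of $[0,1]$, and also that point masses must be excluded. In place of the martingale construction of \cite{FKNS} we use Baire category, in the manner that Cellina \cite{Cellina} introduced for differential inclusions.

In several variables one can also take the variation of $g$ to be the measure with density $|\nabla g|$. Proposition~\ref{prop:gradient} shows that the corresponding statement is false for each $n\ge2$, even among the measures that do arise from some Lipschitz function.

\subsection{Vector-valued Lipschitz functions and computable randomness}

The second main result of Freer et al.\ is the following \cite[Thm.\ 4.2]{FKNS}.

\begin{theorem}[\cite{FKNS}]\label{thm:FKNS}
The computably random reals in $[0,1]$ are exactly the common points of differentiability of the computable Lipschitz functions $[0,1]\to\RR$.
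\end{theorem}

Its forward direction rests on work of Brattka, Miller and Nies \cite{BMN}. Galicki and Turetsky \cite[Thm.\ 2.0.9]{GT} extended that direction to several variables, and Galicki \cite{Galicki} gave a polynomial time version. We will use their theorem.

\begin{theorem}[\cite{GT}]\label{thm:GT}
Every computable Lipschitz function $[0,1]^n\to\RR$ is differentiable at every computably random point.
\end{theorem}

This covers values in $\RR^m$, one coordinate at a time. In infinite dimension that method breaks down, because slopes may converge in each coordinate without converging in norm. We show that computable randomness nevertheless suffices.

A map $f$ from $[0,1]^n$ to a metric space is \emph{Lipschitz at $z$} if there is $c$ with $d(f(x),f(z))\le c|x-z|$ for all $x$. It is \emph{metrically differentiable} at $z$ if there is a seminorm $N$ on $\RR^n$ with
\[
d(f(x),f(x'))=N(x-x')+o(|x-z|+|x'-z|).
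\]
Kirchheim \cite{Kirchheim} proved that Lipschitz maps have this property almost everywhere. For maps into Banach spaces, ``differentiable'' means Fr\'echet differentiable.

\begin{theorem}\label{thm:main}
Let $X\ne\{0\}$ be a reflexive computable Banach space. The following are equivalent for $z\in[0,1]$.
\begin{itemize}
\item[(i)] $z$ is computably random.
\item[(ii)] Each computable Lipschitz function $[0,1]\to X$ is differentiable at $z$.
\item[(iii)] Each computable Lipschitz map from $[0,1]$ to a computable metric space is metrically differentiable at $z$.
\end{itemize}
Moreover, the implications from {\rm(i)} to {\rm(ii)} and {\rm(iii)} hold on $[0,1]^n$ for every $n$, and for computable maps that are only assumed to be Lipschitz at $z$.
\end{theorem}

Thus a computable function into $X$ is differentiable at a computably random point if and only if it is Lipschitz at that point. We need no basis, no uniform convexity, and no computable structure on the dual space. Both implications come from Theorem~\ref{thm:formula}, a formula for the norms of slopes that is valid in every computable Banach space.

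\subsection{The Radon--Nikod\'ym property}

A Banach space $X$ has the \emph{Radon--Nikod\'ym property} (RNP) if every Lipschitz function $[0,1]\to X$ is differentiable almost everywhere; see \cite[Ch.\ 5]{BL}. Reflexive spaces have it, and so does $\ell_1$. One would therefore expect Theorem~\ref{thm:main} to hold for all computable spaces with the RNP. It does not, and even Martin-L\"of randomness is insufficient.

Call $z\in[0,1]$ \emph{RNP-random} if each computable Lipschitz function from $[0,1]$ to a computable Banach space with the RNP is differentiable at $z$.

\begin{theorem}\label{thm:RNP}\
\begin{itemize}
\item[(i)] Weak $2$-randomness implies RNP-randomness, which implies computable randomness.
\item[(ii)] For each $\Delta^0_2$ real $z\in[0,1]$ there are a computable Banach space $X$ isometric to $\ell_1$ and a computable Lipschitz function $[0,1]\to X$ that is not differentiable at $z$.
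\item[(iii)] Some RNP-random real is not Martin-L\"of random.
\end{itemize}
\end{theorem}

Since (ii) applies to Chaitin's $\Omega$, RNP-randomness and Martin-L\"of randomness are incomparable. We deduce in Corollary~\ref{cor:lattice} that Theorem~\ref{thm:main} is optimal for Banach lattices.

\subsection{Differentiating the variation}

The two theorems of \cite{FKNS} meet in the question of where the variation of a computable Lipschitz function is differentiable. A real $z$ is a \emph{density-one point} if each effectively closed set containing $z$ has Lebesgue density $1$ at $z$. Nies showed that all interval-r.e.\ functions are differentiable at $z$ exactly when $z$ is a Martin-L\"of random density-one point; see \cite[Section 4]{MNZ}. Theorem~\ref{thm:density} gives the answer in the Lipschitz case: the points are the computably random density-one points.

\section{Preliminaries}\label{s:prelim}

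For algorithmic randomness we refer to \cite{Nies}. Banach spaces are real, $|\cdot|$ is the Euclidean norm, and $\lambda$ is Lebesgue measure.

\subsection{Computable spaces and functions}

A \emph{computable metric space} is a metric space with a dense sequence $(s_i)$ such that $d(s_i,s_j)$ is computable uniformly in $i,j$. A \emph{basic ball} is an open ball with a center $s_i$ and a rational radius. A $\Sigma^0_1$ set is an r.e.\ union of basic balls. A point is computable if from $k$ one can compute an index of some $s_i$ within $2^{-k}$ of it. A map from $[0,1]^n$ to such a space is \emph{computable} if it has a computable modulus of uniform continuity and its values at rational points are uniformly computable. A real function $p$ is \emph{lower semicomputable} if $\{p>q\}$ is $\Sigma^0_1$ uniformly in a rational $q$.

A \emph{computable Banach space} is a Banach space with a sequence $(x_j)$ whose span is dense and whose rational linear combinations have uniformly computable norms. These combinations serve as the points $s_i$. We give $C[0,1]^n$ and the product space $\RR^\NN$ their usual structures as complete computable metric spaces. Their computable points are the computable functions and the computable sequences of reals, respectively.

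\subsection{R.e.\ closed sets}

A closed set is \emph{r.e.\ closed} if the basic balls that meet it form an r.e.\ set. The closure of a computable sequence of points is an example. We use the following form of the computable Baire category theorem; compare \cite{Brattka}.

\begin{fact}\label{fact:baire}
Let $F\neq\emptyset$ be r.e.\ closed in a complete computable metric space. Let $(G_k)$ be uniformly $\Sigma^0_1$, with each $G_k\cap F$ dense in $F$. Then $F\cap\bigcap_kG_k$ contains a computable sequence of points that is dense in $F$.
\end{fact}

\begin{proof}
Say that $B(s,r)$ is formally inside $B(s',r')$ if $d(s,s')+r<r'$. Start from any basic ball $B_0$ meeting $F$. Given $B_k$, search for a basic ball $B_{k+1}$ of radius less than $2^{-k}$ that meets $F$ and is formally inside both $B_k$ and a ball enumerated into $G_k$. By density the search ends. The centers converge to a point of $B_0\cap F\cap\bigcap_kG_k$ that is computable uniformly in $B_0$.
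\end{proof}

The next lemma is used for both of our main topics. Let $c_{00}=\bigcup_m\RR^m$ be the space of finitely supported real sequences.

\begin{lemma}\label{lem:support}
Let $p\colon c_{00}\to\RR$ be sublinear, and lower semicomputable on $\RR^m$ uniformly in $m$. Then
\[
F_p=\{u\in\RR^\NN\colon a\cdot u\le p(a)\text{ for all }a\in c_{00}\}
\]
contains a dense computable sequence of points.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, the projection of $F_p$ to $\RR^m$ is the nonempty compact convex set $C$ with support function $p\uhr\RR^m$. Consider a rational open box $B=\{u\in\RR^m\colon \max_j|u_j-q_j|<r\}$. By separation, $B$ misses $C$ exactly when $p(a)\le\inf_{u\in B}a\cdot u$ for some unit vector $a$. So $B$ meets $C$ exactly when
\[
p(a)>a\cdot q-r\textstyle\sum_j|a_j|\qquad\text{for all unit vectors }a\in\RR^m.
\]
This says that a $\Sigma^0_1$ set covers the unit sphere, which is an r.e.\ condition by effective compactness. Each basic ball of $\RR^\NN$ is an effective union of cylinders over such boxes. Hence $F_p$ is r.e.\ closed, and Fact~\ref{fact:baire} applies with $G_k=\RR^\NN$.
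\end{proof}

A \emph{computable norming sequence} for a computable Banach space $X$ is a uniformly computable sequence of linear functionals $\xi_i$ such that $\norm x=\sup_i\xi_i(x)$ for all $x\in X$. Their existence goes back in substance to Bishop \cite{Bishop}.

\begin{fact}\label{fact:norming}
Every computable Banach space has a computable norming sequence.
\end{fact}

\begin{proof}
Let $p(a)=\norm{\sum_ja_jx_j}$. The map $\xi\mapsto(\xi(x_j))_j$ identifies the dual unit ball, in the weak$^*$ topology, with $F_p$. Lemma~\ref{lem:support} gives a weak$^*$ dense sequence $(\xi_i)$ with $\xi_i(x_j)$ uniformly computable. As $\norm{\xi_i}\le1$, the functionals are uniformly computable.
\end{proof}

\subsection{Measures}\label{ss:measures}

Let $Y$ be a computable metric space. Let $\cE=\{\varphi_0,\varphi_1,\dots\}$ be an effective listing of the functions obtained from $1$ and the functions $\min(1,d(\cdot,s_i))$ by $\max$, $\min$ and rational linear combinations. A finite signed Borel measure $\nu$ on $Y$ is \emph{computable} if $\int\varphi_j\,d\nu$ is computable uniformly in $j$.

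For probability measures this is the usual notion \cite{HR}. On $[0,1]^n$ it says that integration against $\nu$ is a computable functional on $C[0,1]^n$. The total variation is not part of the data; including it leads to the different theory of \cite{WJ}. A finite Borel measure $\mu$ is \emph{lower semicomputable} if $\mu(U)$ is left-r.e.\ uniformly in a $\Sigma^0_1$ set $U$.

From a $\Sigma^0_1$ set $U$ one can compute nonnegative $\psi_k\in\cE$ that increase to $1_U$. By regularity, it follows that $\cE$ is dense in $L_1(\mu)$ for each finite Borel measure $\mu$. Approximating the density $d\nu/d|\nu|$ by members of $\cE$, we obtain
\begin{equation}\label{eq:var}
|\nu|(U)=\sup_{j,k}\int\max(-\psi_k,\min(\varphi_j,\psi_k))\,d\nu .
\end{equation}
For $U=Y$ we may take $\psi_k=1$.

\subsection{Dyadic cubes and martingales}

Dyadic cubes are closed subsets of $[0,1]^n$, and each has $2^n$ children. A \emph{signed martingale} is a real function on dyadic cubes whose value at a cube is the mean of its values at the children. It is a \emph{martingale} if it is nonnegative. A point $z$ is computably random if the interleaving of the binary expansions of its coordinates is. In that case $z$ has no rational coordinate, so it lies in a unique dyadic cube $Q_k$ of side $2^{-k}$. Every computable martingale is bounded on the sequence $(Q_k)$, since averaging at the intermediate lengths turns it into a computable martingale on strings.

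To \emph{test} a computable real $t$ against rationals $\alpha<\beta$ is to approximate $t$ well enough to make one of two correct announcements: \emph{high}, meaning $t>\alpha$, or \emph{low}, meaning $t<\beta$. A test always terminates.

\section{Characterizing the variation of computable measures and functions}

Let $\mu$ be a finite Borel measure on a computable metric space $Y$. Put
\[
\cK=\{\theta\mu\colon \theta\in L_\infty(\mu),\ |\theta|\le1\},\qquad \cK^+=\{\nu\in\cK\colon\nu\ge0\}.
\]
These sets are compact in the weak$^*$ topology of $L_\infty(\mu)$. The map $\nu\mapsto(\int\varphi_j\,d\nu)_j$ is continuous and injective, so it embeds $\cK$ into $\RR^\NN$. A member $\nu$ of $\cK$ satisfies $|\nu|=\mu$ as soon as $|\nu|(Y)\ge\mu(Y)$.

\begin{lemma}\label{lem:dense}\
\begin{itemize}
\item[(a)] If $\mu$ is lower semicomputable, then some uniformly computable sequence of measures $\alpha_k\in\cK^+$ is dense in $\cK^+$. The differences $\alpha_k-\alpha_l$ form a dense subset of $\cK$.
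\item[(b)] If $\mu$ has no point masses, then $\{\nu\colon|\nu|=\mu\}$ is dense in $\cK$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The image of $\cK^+$ in $\RR^\NN$ is compact and convex, with support function
\[
p(a)=\int\Bigl(\sum_ja_j\varphi_j\Bigr)^+d\mu
=\sup_k\,2^{-k}\sum_{i\ge1}\mu\Bigl\{\sum_ja_j\varphi_j>i2^{-k}\Bigr\}.
\]
By separation this image is $F_p$. The sets on the right are uniformly $\Sigma^0_1$ relative to a Cauchy name of $a$, so $p$ is lower semicomputable. Now apply Lemma~\ref{lem:support}. The second assertion follows from $\cK=\cK^+-\cK^+$.

(b) Since $Y$ is a separable metric space, $\mu$ is nonatomic. Lyapunov's convexity theorem (see \cite{Lindenstrauss}) then gives, for each measurable $0\le\eta\le1$ and each $m$, a Borel set $E$ with $\int_E\varphi_j\,d\mu=\int\eta\varphi_j\,d\mu$ for all $j<m$. Given $\theta\mu\in\cK$, take $\eta=(1+\theta)/2$. The signed measure $(2\cdot1_E-1)\mu$ has variation $\mu$, and it has the same first $m$ coordinates as $\theta\mu$.
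\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
$\Rightarrow$: This follows from \eqref{eq:var}.

\smallskip\noindent
$\Leftarrow$: By Lemma~\ref{lem:dense}(a), $\cK$ is r.e.\ closed in $\RR^\NN$. Take a computable sequence of rationals $q_k<\mu(Y)$ with supremum $\mu(Y)$. Let $\tau$ be a computable function with $\varphi_{\tau(j)}=\max(-1,\min(\varphi_j,1))$, and put
\[
G_k=\{u\in\RR^\NN\colon u_{\tau(j)}>q_k\text{ for some }j\}.
\]
By \eqref{eq:var}, $G_k\cap\cK$ consists of the $\nu\in\cK$ with $|\nu|(Y)>q_k$. It is dense in $\cK$ by Lemma~\ref{lem:dense}(b). Fact~\ref{fact:baire} yields a computable $\nu\in\cK$ with $|\nu|(Y)\ge\mu(Y)$.
\end{proof}

For functions we also need a computable modulus of continuity. We obtain it by running the category argument in $C[0,1]^n$.

\begin{proof}[Proof of Theorem~\ref{thm:vitali}]
$\Rightarrow$: Let $f=V_g$. Refining a grid does not decrease $\sum_P|\Delta_Pg|$. Hence $V(g,\cdot)$ is additive over grid partitions, and $\Delta_Rf=V(g,R)$. For rational $R$ this is left-r.e.\ uniformly, because rational grids suffice by the continuity of $g$.

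For the continuity of $f$, it is enough to show that slabs $\{x\colon a\le x_i\le b\}$ have uniformly small variation as $b-a\to0$. Fix a grid whose sum is within $\eps$ of $V(g,[0,1]^n)$, and refine it by the two faces of the slab. By additivity, the variation on the slab exceeds the sum over its cells by at most $\eps$. The number of these cells is bounded independently of the slab. So their sum tends to $0$ with $b-a$, by the uniform continuity of $g$.

\smallskip\noindent
$\Leftarrow$: Let $\mu$ be the Lebesgue--Stieltjes measure with $\mu[0,x]=f(x)$. As $f$ is continuous, each hyperplane $\{x_i=t\}$ is $\mu$-null. Every $\Sigma^0_1$ set is effectively a union of dyadic cubes with disjoint interiors, so $\mu$ is lower semicomputable. For $\nu\in\cK$ put $g_\nu(x)=\nu[0,x]$. Then $\Delta_Rg_\nu=\nu(R)$ for each box $R$. Since boxes generate the Borel sets, $V(g_\nu,R)=|\nu|(R)$. Furthermore,
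\begin{equation}\label{eq:equi}
|g_\nu(x)-g_\nu(x')|\le|\nu|\bigl([0,x]\mathbin\triangle[0,x']\bigr)\le\mu\bigl([0,x]\mathbin\triangle[0,x']\bigr).
\end{equation}
So the functions $g_\nu$ are equicontinuous. For fixed $x$, the value $g_\nu(x)$ is weak$^*$ continuous in $\nu$. Therefore $\nu\mapsto g_\nu$ maps $\cK$ continuously onto a compact set $F\sub C[0,1]^n$.

\begin{claim}
$F$ is r.e.\ closed.
\end{claim}

It suffices to show that $g_{\alpha_k}$ is computable uniformly in $k$, for the measures $\alpha_k$ of Lemma~\ref{lem:dense}(a). Let $R$ be a rational box. By \eqref{eq:var}, the $\alpha_k$-measures of its interior and of its complement are left-r.e. They add up to the computable real $\alpha_k([0,1]^n)$, so $\alpha_k(R)$ is computable, uniformly in $k$ and $R$. Given $\eps$, we can thus search for $m$ such that all slabs $\{j/m\le x_i\le(j+1)/m\}$ have $\alpha_k$-measure less than $\eps/2n$. By \eqref{eq:equi}, $|x-x'|<1/m$ then implies $|g_{\alpha_k}(x)-g_{\alpha_k}(x')|<\eps$. This proves the claim.

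Take $(q_k)$ as in the previous proof. The sets $\{g\colon V(g,[0,1]^n)>q_k\}$ are uniformly $\Sigma^0_1$ in $C[0,1]^n$, and they meet $F$ densely by Lemma~\ref{lem:dense}(b). Fact~\ref{fact:baire} gives a computable function $g=g_\nu$ with $|\nu|=\mu$, so that $V_g=f$.

Finally, suppose that $f$ has Lipschitz bound $c$. If $x,x'$ differ in one coordinate only, then \eqref{eq:equi} gives $|g(x)-g(x')|\le|f(x)-f(x')|$. Hence $g$ is Lipschitz and $|\partial_ig|\le|\partial_if|$ almost everywhere. So $|\nabla g|\le c$ almost everywhere, and $c$ is a Lipschitz bound for $g$.
\end{proof}

We turn to the variation defined by the gradient. If $\rho\ge0$ is bounded and $\rho\lambda$ is lower semicomputable on $[0,1]$, then $|g'|=\rho$ has a computable Lipschitz solution by \cite[Thm.\ 3.4]{FKNS}. This is special to one variable.

\begin{prop}\label{prop:gradient}
Let $n\ge2$. There is $\rho\colon[0,1]^n\to\{1,n\}$ such that $\rho\lambda$ is a computable measure and the equation $|\nabla g|=\rho$ a.e.\ has a Lipschitz solution, but each oracle that computes a Lipschitz solution computes the halting problem.
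\end{prop}

\begin{proof}
Let $C_e=[2^{-e-1},2^{-e}]^n$. Suppose that $e$ enters the halting problem at stage $s$, where we may assume $s>e$. The edges of the dyadic cubes of side $2^{-s}$ in $C_e$ form a closed null set. Compute a neighborhood $N_e$ of this set relative to $C_e$ that is a finite union of dyadic cubes, with $\lambda N_e\le2^{-s}\lambda C_e$. If $e$ never enters, let $N_e=\emptyset$. Let $\rho=1$ on $\bigcup_eN_e$ and $\rho=n$ elsewhere. The sets chosen after stage $s$ have total measure at most $2^{-s}$, so $\rho\lambda$ is computable.

Up to a null set, $[0,1]^n$ is a countable disjoint union of open cubes $C$ on each of which $\rho$ is constant. The function that equals $\rho(x)\dist(x,\partial C)$ on each $C$, and $0$ elsewhere, is a Lipschitz solution.

Now let $g$ be any Lipschitz solution. We have $|\nabla g|=n>\sqrt n$ on a subset of $C_e$ of positive measure. So, using $g$, we can find rational $x,y\in C_e$ and a rational $\delta>0$ with
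\[
|g(x)-g(y)|>\sqrt n\,|x-y|+\delta .
\]
Suppose that $e$ enters at stage $s$. Then $g$ has Lipschitz bound $1$ along the edges above, and it has Lipschitz bound $n$ everywhere. Take vertices $x',y'$ of the grid within $\sqrt n\,2^{-s}$ of $x,y$. They are joined by an edge path of length at most $\sqrt n\,|x'-y'|$. Hence
\[
|g(x)-g(y)|\le\sqrt n\,|x-y|+4n^22^{-s}.
\]
Thus $2^s<4n^2/\delta$, and this bound on $s$ decides whether $e$ ever enters.
\end{proof}

\section{Computable randomness and vector-valued functions}

In Subsections~\ref{ss:scalar}--\ref{ss:norm}, $z\in[0,1]^n$ is computably random, and $Q_k$ is the dyadic cube of side $2^{-k}$ containing it.

\subsection{Two consequences of the scalar theorem}\label{ss:scalar}

We first deal with maps that are Lipschitz only at $z$. The use of envelopes comes from Mal\'y's proof of Stepanov's theorem \cite{Maly}. For $n=1$, part (a) also follows from the effective Denjoy alternative; see \cite{BHMN}.

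\begin{lemma}\label{lem:stepanov}\
\begin{itemize}
\item[(a)] If $u\colon[0,1]^n\to\RR$ is computable and Lipschitz at $z$, then $u$ is differentiable at $z$.
\item[(b)] Let $f$ be a computable function into a computable Banach space, Lipschitz at $z$ with a bound $c\in\NN$. Then there is a function $u(x)=o(|x-z|)$ such that $\norm{f(x)-f(x')}\le c|x-x'|+u(x)$ for all $x,x'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $c\in\NN$ be a bound for $u$ at $z$. The functions
\[
u^-(x)=\min_{x'}\,\bigl(u(x')+c|x-x'|\bigr),\qquad u^+(x)=\max_{x'}\,\bigl(u(x')-c|x-x'|\bigr)
\]
are computable and Lipschitz, and $u^-\le u\le u^+$ with equality at $z$. Both are differentiable at $z$ by Theorem~\ref{thm:GT}. Their derivatives agree, since $u^+-u^-$ has a minimum at the interior point $z$. So $u$ is differentiable at $z$.

(b) Let $u(x)=\max_{x'}(\norm{f(x)-f(x')}-c|x-x'|)$. Then $u$ is computable, and $0\le u(x)\le2c|x-z|$. By (a) it has a derivative at its minimum point $z$, and this derivative is $0$.
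\end{proof}

Next we pass from the cubes containing $z$ to the cubes near $z$. The argument is the familiar one relating porosity to distance functions; compare \cite{Galicki}.

\begin{lemma}\label{lem:near}
Let $S$ be a computable real function on dyadic cubes, and let $q>\limsup_kS(Q_k)$. For each constant $C$, only finitely many dyadic cubes $Q$ satisfy both $\dist(z,Q)\le C\side(Q)$ and $S(Q)\ge q$.
\end{lemma}

\begin{proof}
Take rationals with $\limsup_kS(Q_k)<\alpha<\beta<q$. Let $\mathcal D$ be the computable set of cubes $Q$ for which $S(Q)$ tests high against $\alpha<\beta$. It contains each $Q$ with $S(Q)\ge q$, but only finitely many $Q_k$. Delete the latter from $\mathcal D$, and put
\[
u(x)=\sup_{Q\in\mathcal D}\dist(x,\RR^n\setminus Q),
\]
with $\sup\emptyset=0$. This function has Lipschitz bound $1$. It is computable because cubes of side less than $\eps$ contribute less than $\eps$. As $u\ge0=u(z)$, Theorem~\ref{thm:GT} gives $u(x)=o(|x-z|)$. If $x$ is the center of a cube $Q\in\mathcal D$ with $\dist(z,Q)\le C\side(Q)$, then $u(x)\ge\side(Q)/2$ and $|x-z|\le(C+\sqrt n)\side(Q)$. Hence such cubes cannot be arbitrarily small.
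\end{proof}

\subsection{Suprema of martingales}

The main step is to interchange a supremum and a limit. Almost everywhere, this interchange is a lemma of Neveu \cite[Lemma V-2-9]{Neveu}. We need it at the given point $z$.

\begin{lemma}\label{lem:sup}
Let $(M_i)$ be uniformly computable signed martingales such that $S=\sup_iM_i$ is a nonnegative computable function. If the sequence $S(Q_k)$ is bounded, then
\[
\limsup_kS(Q_k)=\sup_i\,\limsup_kM_i(Q_k).
\]
\end{lemma}

\begin{proof}
Let $D(Q)$ be the mean of $S$ over the children of $Q$, minus $S(Q)$. Then $D$ is computable, and $D\ge0$ since $S$ is a supremum of signed martingales. For dyadic cubes $Q\sub R$ put
\[
A(R,Q)=\sum\{D(P)\colon P\text{ dyadic},\ Q\subsetneq P\sub R\}.
\]
Then $S-A(R,\cdot)$ is a signed martingale on the subcubes of $R$.

\begin{claim}\label{claim:drift}
$\sum_kD(Q_k)<\infty$.
\end{claim}

By Lemma~\ref{lem:near}, some $b\in\NN$ bounds $S$ on $Q_0$ and on all children of all the $Q_k$. We follow the signed martingale $b+1-S+A(Q_0,\cdot)$, with one precaution. Before betting at $Q$, we test the maximum of $S$ on the children of $Q$ against $b<b+1$. If the outcome is high, we keep the capital constant below $Q$. The result is a nonnegative computable martingale. It is never stopped along $z$, so its value at $Q_k$ is at least $A(Q_0,Q_k)$. As $z$ is computably random, the claim follows.

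The inequality $\ge$ in the lemma is clear. If it is strict, there is a rational $\delta>0$ with
\begin{equation}\label{eq:gap}
\limsup_k\,(S-M_i)(Q_k)>7\delta\qquad\text{for every }i.
\end{equation}
By Claim~\ref{claim:drift}, fix $k_0$ with $\sum_{k\ge k_0}D(Q_k)<\delta$. We build a computable martingale that succeeds on $z$. It has value $1$ except on proper subcubes of $Q_{k_0}$. Inside $Q_{k_0}$ it bets in rounds, the first of which starts at $Q_{k_0}$.

Suppose that a round starts at a cube $R$ with capital $\kappa>0$. Search for $i$ with $S(R)-M_i(R)<\delta$. This search ends for every $R$, whether or not $R$ contains $z$. On the subcubes of $R$ put
\[
B(Q)=S(Q)-M_i(Q)+2\delta-A(R,Q).
\]
This is a signed martingale with $2\delta\le B(R)<3\delta$. At a cube $Q$ reached in this round the capital is $\kappa B(Q)/B(R)$, and we act according to the first case that applies.

\smallskip\noindent
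\emph{Case 1: $B(Q)$ tests high against $6\delta<7\delta$.} End the round and start a new one at $Q$. Here $Q\neq R$, and the capital exceeds $2\kappa$.

\smallskip\noindent
\emph{Case 2: $A(R,Q)+D(Q)$ tests high against $\delta<2\delta$.} Keep the capital constant below $Q$.

\smallskip\noindent
\emph{Case 3: otherwise.} Continue the round at each child $Q'$ of $Q$, with capital $\kappa B(Q')/B(R)$. This is positive, since $S\ge M_i$ and $A(R,Q')=A(R,Q)+D(Q)<2\delta$.

\smallskip
This defines a total computable martingale. Along $z$, Case 2 never occurs, by the choice of $k_0$. Moreover $B(Q_k)\ge(S-M_i)(Q_k)$ throughout each round along $z$, so each such round ends by \eqref{eq:gap}. The capital therefore doubles infinitely often along $z$, a contradiction.
\end{proof}

\subsection{The norms of slopes}\label{ss:norm}

Let $X$ be any computable Banach space, with any computable norming sequence $(\xi_i)$. Let $f\colon[0,1]^n\to X$ be computable, and Lipschitz at $z$ with a bound $c\in\NN$. By Lemma~\ref{lem:stepanov}(a), the gradients $a_i=\nabla(\xi_i\circ f)(z)$ exist, and $|a_i|\le c$. Put
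\[
f_t(w)=\frac{f(z+tw)-f(z)}{t}.
\]
On a given bounded subset of $\RR^n$ this is defined for all small $t>0$. The case $y=0$ of the next theorem is an effective form of the identity of Ambrosio and Kirchheim \cite{AK} between the metric derivative and the norm of the weak$^*$ derivative.

\begin{theorem}\label{thm:formula}
For each $y\in X$, uniformly for $v,w$ in bounded subsets of $\RR^n$,
\[
\lim_{t\to0^+}\norm{f_t(w+v)-f_t(w)-y}=\sup_i\,\bigl(a_i\cdot v-\xi_i(y)\bigr).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:stepanov}(b), uniformly on bounded sets we have
\begin{equation}\label{eq:asymp}
\norm{f_t(w)-f_t(w')}\le c|w-w'|+o(1)\qquad(t\to0^+).
\end{equation}
The supremum in the theorem is a Lipschitz function of $(v,y)$. So it suffices to prove convergence for fixed rational $v,w$ and fixed computable $y$. Denote the supremum by $p$. Applying each $\xi_i$ shows that the lower limit is at least $p$. It remains to bound the upper limit.

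For an axis-parallel cube $Q$ with outer unit normal $\mathbf n$, and a continuous function $h$ on $Q$ with values in $\RR$ or $X$, let
\[
E(h,Q)=\frac1{\lambda Q}\int_{\partial Q}(v\cdot\mathbf n)\,h .
\]
For $n=1$ this is $v$ times the slope of $h$ over $Q$. For real Lipschitz $h$ it is the mean of $\nabla h\cdot v$ over $Q$. It is linear in $h$, it vanishes for constant $h$, and
\begin{equation}\label{eq:E}
\norm{E(h,Q)}\le\frac{2n|v|}{\side(Q)}\sup_Q\norm h,\qquad E(f,z+tQ)=E(f_t,Q).
\end{equation}
The integrals over shared faces cancel, so $E(f,Q)$ is the mean of its values at the children of $Q$. By Riemann sums, it is a computable point of $X$ uniformly in a dyadic cube $Q$. Thus
\[
M_i(Q)=\xi_i\bigl(E(f,Q)-y\bigr)
\]
defines uniformly computable signed martingales, and their supremum $S(Q)=\norm{E(f,Q)-y}$ is computable.

The inequality in \eqref{eq:E}, applied to $f-f(z)$, shows that $S(Q_k)$ is bounded. Applied to the difference between $\xi_i\circ f$ and its tangent map at $z$, it shows that $M_i(Q_k)\to a_i\cdot v-\xi_i(y)$. Lemma~\ref{lem:sup} now gives
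\begin{equation}\label{eq:limsup}
\limsup_kS(Q_k)=p.
\end{equation}

Suppose for a contradiction that the upper limit in the theorem exceeds some $q>p$. Choose $t_j\to0^+$ and functionals $\eta_j$ of norm at most $1$, not necessarily computable, such that $h_j=\eta_j\circ f_{t_j}$ satisfies
\[
h_j(w+v)-h_j(w)-\eta_j(y)>q .
\]
We have $h_j(0)=0$. Pass to a subsequence along which $h_j$ converges at each rational point and $\eta_j(y)$ converges to some $b$. By \eqref{eq:asymp}, $h_j$ converges uniformly on bounded sets to a Lipschitz function $h\colon\RR^n\to\RR$. Then
\begin{equation}\label{eq:contra}
h(w+v)-h(w)\ge b+q .
\end{equation}

Choose $k_j$ with $t_j\le2^{-k_j}<2t_j$. The cubes $(Q_{k_j}-z)/t_j$ contain $0$ and have sides between $1$ and $2$. Along a further subsequence they converge to a cube $R$. Tile $\RR^n$ by the lattice of translates of $R$, and let $\mathcal G$ consist of these tiles and all cubes obtained from them by repeated bisection.

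Each $P\in\mathcal G$ is a limit of cubes $P_j$ such that, for large $j$, the cube $z+t_jP_j$ is dyadic. The sides of these dyadic cubes tend to $0$, and their distances from $z$ are at most a constant times their sides. By \eqref{eq:E}, \eqref{eq:limsup} and Lemma~\ref{lem:near},
\[
E(h,P)-b=\lim_j\eta_j\bigl(E(f,z+t_jP_j)-y\bigr)\le\limsup_jS(z+t_jP_j)\le p .
\]
So the mean of $\nabla h\cdot v$ over each cube in $\mathcal G$ is at most $b+p$. By the Lebesgue differentiation theorem, $\nabla h\cdot v\le b+p$ almost everywhere. By Fubini's theorem and the continuity of $h$, we get $h(w+v)-h(w)\le b+p$. This contradicts \eqref{eq:contra}.
\end{proof}

\begin{cor}\label{cor:weak}
If a linear map $T\colon\RR^n\to X$ satisfies $\xi_i(Tv)=a_i\cdot v$ for all $i$ and $v$, then $f$ is differentiable at $z$ with derivative $T$.
\end{cor}

\begin{proof}
Taking $w=0$ and $y=Tv$ in Theorem~\ref{thm:formula} gives $f_t(v)\to Tv$ for each $v$. By \eqref{eq:asymp} the convergence is uniform on the unit sphere.
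\end{proof}

\subsection{Characterizing computable randomness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first two implications, let $z\in[0,1]^n$ be computably random, and let $f$ be computable and Lipschitz at $z$.

\smallskip\noindent
(i)$\to$(ii). Fix a computable norming sequence by Fact~\ref{fact:norming}. Let $e_1,\dots,e_n$ be the standard basis of $\RR^n$. The vectors $f_t(e_j)$ are bounded, so by reflexivity they have a weak cluster point $y_j$ as $t\to0^+$. Then $\xi_i(y_j)=a_i\cdot e_j$ for all $i$. Apply Corollary~\ref{cor:weak} with $Te_j=y_j$.

\smallskip\noindent
(i)$\to$(iii). Embed the target isometrically into its Arens--Eells (Lipschitz-free) space $X$, with the images of the points $s_i$ as generating sequence and $s_0$ as base point. The norm of a rational combination of generators is a least transportation cost, that is, the minimum of $\sum_{i,j}\pi_{ij}d(s_i,s_j)$ as $\pi$ ranges over an explicitly given bounded rational polytope. So $X$ is a computable Banach space, and $f$ is computable as a function into $X$.

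Let $N(v)=\sup_ia_i\cdot v$. This function is sublinear. Theorem~\ref{thm:formula} with $y=0$ shows that $N(-v)=N(v)$, so $N$ is a seminorm. Applying the same theorem with $t=|x-z|+|x'-z|$, $w=(x'-z)/t$ and $v=(x-x')/t$ gives $d(f(x),f(x'))=N(x-x')+o(t)$.

\smallskip\noindent
(ii)$\to$(i) and (iii)$\to$(i). If $z\in[0,1]$ is not computably random, Theorem~\ref{thm:FKNS} gives a computable real function $g$, with a Lipschitz bound $c\in\NN$, that is not differentiable at $z$. Multiplying $g$ by a nonzero computable vector of $X$ refutes (ii). The function $g(x)+cx$ refutes (iii), because metric differentiability of a nondecreasing function implies differentiability.
\end{proof}

The proof of (i)$\to$(ii) only needs cluster points in the topology generated by the $\xi_i$. So it also works for $\ell_1$ with its usual generating sequence. There one takes for the $\xi_i$ the finitely supported rational vectors in the unit ball of $c_0$, and uses weak$^*$ compactness. We will now see that another generating sequence for the same space behaves differently.

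\section{Randomness and the Radon--Nikod\'ym property}

For a Lipschitz function $f\colon[0,1]\to X$ and a binary string $\sigma$, let $L_f(\sigma)$ be the slope of $f$ over $[0.\sigma,\,0.\sigma+2^{-|\sigma|}]$. This is a bounded $X$-valued martingale: $2L_f(\sigma)=L_f(\sigma0)+L_f(\sigma1)$. Conversely, each bounded computable $X$-valued martingale is $L_f$ for a computable Lipschitz function $f$. One defines $f$ on the dyadic rationals by summing the prescribed increments, and extends it by continuity. If $f$ is differentiable at $0.Z$, then $L_f(Z\uhr k)$ converges to the derivative.

\begin{proof}[Proof of Theorem~\ref{thm:RNP}(i)]
Let $f$ be a computable Lipschitz function into a space with the RNP. For $m\ge1$, consider the set of $x\in(0,1)$ for which there are arbitrarily small nonzero rationals $h,h'$ with
\[
\Bigl\|\frac{f(x+h)-f(x)}h-\frac{f(x+h')-f(x)}{h'}\Bigr\|>\frac1m .
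\]
It is $\Pi^0_2$ and null, so it contains no weakly $2$-random real. By continuity and completeness, these sets cover the points of $(0,1)$ where $f$ is not differentiable. The second implication follows from Theorem~\ref{thm:FKNS}.
\end{proof}

The next construction is inspired by the purely atomic computable measures with a noncomputable random point found by Bienvenu and Porter \cite{BP}.

\begin{proof}[Proof of Theorem~\ref{thm:RNP}(ii)]
Let $z=0.Z$, and let $(Z_s)$ be a computable approximation of $Z$. We compute finite binary trees $T_s$ in which each node has zero or two children. To each string $\sigma$ of length $s$ we assign a leaf $w(\sigma)$ of $T_s$. Let $T_0$ consist of the empty string, which is assigned to itself. At stage $s$ let
\[
w_s=w(Z_s\uhr s),\qquad T_{s+1}=T_s\cup\{w_s0,\,w_s1\}.
\]
For $|\sigma|=s$ and $a\in\{0,1\}$, let $w(\sigma a)=w_sa$ if $w(\sigma)=w_s$, and $w(\sigma a)=w(\sigma)$ otherwise. Then $w$ preserves the prefix relation. Put $T=\bigcup_sT_s$.

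\begin{claim}
The strings $w(Z\uhr k)$ have unbounded length, and their union $W$ is the only infinite path of $T$.
\end{claim}

For each $k$ and almost all $s$ we have $Z\uhr k\preceq Z_s\uhr s$, and hence
\begin{equation}\label{eq:ws}
w(Z\uhr k)\preceq w_s .
\end{equation}
If $w(Z\uhr k)$ had an eventual value $\tau$, then $\tau$ would be a leaf of almost every $T_s$. By \eqref{eq:ws} we would have $w_s=\tau$ for large $s$, which gives $\tau$ children. So $W$ is infinite. By \eqref{eq:ws} again, for each $k$ only finitely many nodes incomparable with $w(Z\uhr k)$ receive children. This proves the claim.

Let $u_\tau=2^{|\tau|}1_{[\tau]}\in L_1(2^\omega)$, and let $X$ be the closed span of $\{u_\tau\colon\tau\in T\}$. An enumeration of $T$ makes $X$ a computable Banach space. By the claim, the cylinders of the leaves of $T$ partition $2^\omega\setminus\{W\}$, so there are infinitely many leaves. The corresponding $u_\tau$ are disjointly supported unit vectors, and each generator of $X$ is a norm convergent combination of them. Hence $X$ is isometric to $\ell_1$.

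The function $L(\sigma)=u_{w(\sigma)}$ is a computable $X$-valued martingale whose values have norm $1$. We have $\norm{u_{\tau a}-u_\tau}=1$ for all $\tau$ and $a$, so by the claim $L$ diverges along $Z$. The computable Lipschitz function $f$ with $L_f=L$ is not differentiable at $z$.
\end{proof}

For the last part we use a theorem of Phelps \cite{Phelps}: in a space with the RNP, each nonempty bounded closed convex set $C$ is the closed convex hull of its denting points. Here $x\in C$ is a \emph{denting point} if it lies in open half-spaces $H$ with $\diam(H\cap C)$ arbitrarily small. We count the whole space as an open half-space. A similar incomparability with Martin-L\"of randomness is known for the Denjoy alternative \cite{BHMN}.

\begin{proof}[Proof of Theorem~\ref{thm:RNP}(iii)]
List, noneffectively, all computable Lipschitz functions $f_e\colon[0,1]\to X_e$ into computable Banach spaces with the RNP. Let
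\[
N_e=(L_{f_0},\dots,L_{f_e}).
\]
This is a bounded computable martingale in $X_0\oplus\dots\oplus X_e$ with the maximum norm. The sum has the RNP, and $N_e$ converges almost everywhere. For an open half-space $H$ of the sum with $N_e(\sigma)\in H$, let
\[
T_e(\sigma,H)=\{\tau\succeq\sigma\colon N_e(\rho)\in H\text{ whenever }\sigma\preceq\rho\preceq\tau\}.
\]
We choose a decreasing sequence of sets $T_e=T_e(\sigma_e,H_e)$ such that $\diam N_e(T_e)\le2^{-e}$ and $\sigma_e$ has prefix-free complexity at most $|\sigma_e|-e$.

At step $e$ write $N=N_e$. Pulling $H_{e-1}$ back along the projection, we can write the previous set as $T=T_e(\sigma,H)$. For $e=0$, let $\sigma$ be empty and let $H$ be the whole space. Let $T^+$ consist of the members of $T$ and their children, and let $C$ be the closed convex hull of $N(T^+)$.

Since $H$ meets $C$, it contains a denting point of $C$. So there is an open half-space $H'$ with
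\[
\emptyset\neq H'\cap C\sub H,\qquad\diam(H'\cap C)\le2^{-e}.
\]
As $H'$ meets $C$, it contains $N(\sigma')$ for some $\sigma'\in T^+$. Each $\tau\in T^+$ with $N(\tau)\in H'$ has $N(\tau)\in H$, and so belongs to $T$. By induction on length, $T'=T_e(\sigma',H')$ is contained in $T$. In particular $\diam N(T')\le2^{-e}$.

It remains to find a compressible string in $T'$. As $C$ is bounded, we can write $H'=\{b<1\}$ with $b$ continuous, affine and nonnegative on $C$. Fix $\gamma$ with $b(N(\sigma'))<\gamma<1$. Start the signed martingale $b\circ N$ at $\sigma'$, and stop it when it first becomes at least $\gamma$. It only uses strings in $T^+$, so it is nonnegative. By the maximal inequality, it stays below $\gamma$ on a set of positive measure. Hence there is an infinite path $Y$ of $T'$ along which $N$ converges to a point of $H'$.

Choose a basic ball $B\sub H'$ containing this limit. Choose $\sigma''$ with $\sigma'\preceq\sigma''\prec Y$ such that $N(\rho)\in B$ whenever $\sigma''\preceq\rho\prec Y$. Given $m>|\sigma''|$, we can search effectively for a string $\tau_m\succeq\sigma''$ of length $m$ with $N(\rho)\in B$ whenever $\sigma''\preceq\rho\preceq\tau_m$. The search ends, as $Y\uhr m$ is such a string. We have $\tau_m\in T'$, and $\tau_m$ has complexity $O(\log m)$. Let $\sigma_e=\tau_m$ for a sufficiently large $m$, and let $H_e=H'$. This completes step $e$.

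Let $Z=\bigcup_e\sigma_e$ and $z=0.Z$. By the Levin--Schnorr theorem, $Z$ is not Martin-L\"of random. For each $e$, almost all prefixes of $Z$ lie in $T_e$. So every $L_{f_e}$ converges along $Z$. In particular, every bounded computable real martingale converges along $Z$. The proof of \cite[Thm.\ 4.2]{FKNS} turns a computable martingale that succeeds on a sequence into a bounded one that diverges along it. Therefore $z$ is computably random.

Finally, let $y=\lim_kL_{f_e}(Z\uhr k)$, and let $(\xi_i)$ be a computable norming sequence for $X_e$. Each derivative $(\xi_i\circ f_e)'(z)$ exists, and it equals $\xi_i(y)$. By Corollary~\ref{cor:weak}, $f_e$ is differentiable at $z$.
\end{proof}

\begin{cor}\label{cor:lattice}
Let $X\neq\{0\}$ be a computable Banach space that is isomorphic to a Banach lattice. The following are equivalent.
\begin{itemize}
\item[(i)] $X$ is reflexive.
\item[(ii)] For each computable Banach space $X'$ isomorphic to $X$, the common points of differentiability of the computable Lipschitz functions $[0,1]\to X'$ are exactly the computably random reals.
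\end{itemize}
\end{cor}

\begin{proof}
(i)$\to$(ii) is Theorem~\ref{thm:main}. For the converse, suppose that $X$ is not reflexive. A nonreflexive Banach lattice has a sublattice isomorphic to $c_0$ or to $\ell_1$ \cite[Thm.\ 1.c.5]{LT}. In the first case it is complemented by Sobczyk's theorem, as $X$ is separable. In the second case it is complemented by \cite[Prop.\ 2.3.11]{MN}. Since these two spaces are isomorphic to their squares, $X$ is isomorphic to $X\oplus c_0$ or to $X\oplus\ell_1$.

The function $t\mapsto(\sin(kt)/k)_{k\ge1}$ into $c_0$ is computable and Lipschitz. It is nowhere differentiable, because $\cos(kt)$ never tends to $0$. So (ii) fails in the first case. In the second case, let $X'$ be the sum of $X$ and the copy of $\ell_1$ that Theorem~\ref{thm:RNP}(ii) provides for $z=\Omega$.
\end{proof}

\section{Differentiability of variation functions}

\begin{theorem}\label{thm:density}
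The following are equivalent for $z\in[0,1]$.
\begin{itemize}
\item[(i)] $z$ is computably random and a density-one point.
\item[(ii)] $V_g$ is differentiable at $z$ for each computable Lipschitz function $g\colon[0,1]\to\RR$.
\item[(iii)] Each interval-r.e.\ Lipschitz function on $[0,1]$ is differentiable at $z$.
\end{itemize}
At such a real, $V_g'(z)=|g'(z)|$ for each $g$ as in {\rm(ii)}.
\end{theorem}

\begin{proof}
(i)$\to$(ii). Let $c$ be a Lipschitz bound for $g$. By Theorem~\ref{thm:FKNS}, $g'(z)$ exists. Given a rational $q>|g'(z)|$, choose a closed rational interval $J$ with $z$ in its interior, so small that $z$ belongs to
\[
P=\{x\in J\colon |g(y)-g(x)|\le q|y-x|\text{ for all }y\in J\}.
\]
The set $P$ is effectively closed, and $|g'|\le q$ almost everywhere on it. For intervals $I$ with endpoint $z$ we obtain
\[
|\Delta_Ig|\le V(g,I)=\int_I|g'|\le q\,\lambda I+c\,\lambda(I\setminus P)=(q+o(1))\,\lambda I
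\]
as $\lambda I\to0$. Hence $V_g'(z)=|g'(z)|$.

\smallskip\noindent
(ii)$\to$(iii) follows from Theorem~\ref{thm:vitali} with $n=1$.

\smallskip\noindent
(iii)$\to$(i). If $g$ is computable with a Lipschitz bound $c\in\NN$, then $g(x)-g(0)+cx$ is interval-r.e. So $z$ is computably random by Theorem~\ref{thm:FKNS}. Let $U$ be a $\Sigma^0_1$ set with $z\notin U$. The function $x\mapsto\lambda(U\cap[0,x])$ is interval-r.e.\ and Lipschitz, so it has a derivative $d$ at $z$. We must show that $d=0$.

Otherwise take a rational $q$ with $q<d<3q/2$. Choose a dyadic interval $I_0\ni z$ such that
\[
q\,\lambda I<\lambda(U\cap I)<\tfrac32q\,\lambda I\qquad\text{for all dyadic }I\text{ with }z\in I\sub I_0 .
\]
Give $I_0$ rank $0$. When an interval $I$ has received rank $k$, search for a finite union $C_I\sub U\cap I$ of dyadic intervals with $\lambda C_I>q\,\lambda I$. If one is found, cut the closure of $I\setminus C_I$ into finitely many dyadic intervals with disjoint interiors, and give them rank $k+1$. The sets $C_I$ have pairwise disjoint interiors. Let $U'$ be the union of the $C_I$ with $I$ of even rank. Then $f(x)=\lambda(U'\cap[0,x])$ is interval-r.e.\ and Lipschitz.

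The search ends for each ranked interval containing $z$. As $z\notin U$, the point $z$ lies in an interval of every rank, and these intervals shrink to $z$. On those of even rank, the slope of $f$ exceeds $q$. On those of odd rank, $U'\cap I\sub(U\cap I)\setminus C_I$ up to a null set, so the slope is less than $q/2$. This contradicts (iii).
\end{proof}

\section{Discussion and open problems}

\noindent 1. Corollary~\ref{cor:lattice} settles the range of Theorem~\ref{thm:main} for Banach lattices, and so for all spaces with an unconditional basis. Its proof applies to every space with a complemented copy of $c_0$ or $\ell_1$. We have not decided whether the corollary holds for all computable Banach spaces.

\medskip
\noindent 2. Theorem~\ref{thm:RNP} places RNP-randomness strictly between weak $2$-randomness and computable randomness, but it does not describe the notion by tests. Do the computable copies of $\ell_1$ already determine it?

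\medskip
\noindent 3. Theorem~\ref{thm:measure} does not treat point masses. A positive multiple of the unit mass at $0$ is the variation of a computable signed measure only if the multiplier is computable. In general, mass added to an atom during an enumeration may be cancelled by nearby mass of the opposite sign. It would be interesting to know which measures with point masses are variations of computable signed measures.

\end{document}
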